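\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}_{\varepsilon}}
\newcommand{\MM}{\mathcal{M}_{\varepsilon}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}^{1,2}(\Omega)}
\newcommand{\fl}{(-\Delta)^s}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Compactness for mixed singular critical problems]
{Compactness of the set of positive solutions for mixed local-nonlocal singular critical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mixed local-nonlocal operators, critical exponent, singular nonlinearity, a priori bounds, moving spheres}

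\begin{abstract}
We prove that, if $n<6-4s$, all positive solutions of the Dirichlet problem for
$-\Delta u+\e(-\Delta)^su=\lambda u^{-\gamma}+u^{2^*-1}$ obey a uniform $L^\infty$ bound as long as $\lambda$ stays away from zero. No energy bound and no condition on the shape of the domain are required, and the restriction on the dimension is optimal. In the remaining dimensions we obtain a gap theorem for small $\e$. The main tool is a method of moving spheres for the mixed operator.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth bounded domain $\Omega\subset\R^n$, $n\geq3$, and numbers $s,\gamma\in(0,1)$. This paper is about the set of \emph{all} weak solutions of
\begin{equation}\tag{$\mathrm{P}_{\lambda,\e}$}\label{eq:P}
\begin{cases}
\LL u=\lambda u^{-\gamma}+u^{2^*-1}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,
\end{cases}
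\end{equation}
where $\lambda>0$, $2^*=\frac{2n}{n-2}$ and
$$\LL=-\Delta+\e\fl,\qquad \e\in(0,1].$$

For the Laplacian alone, singular right-hand sides have been studied extensively since the work of Crandall, Rabinowitz and Tartar \cite{CRT}. Two solutions in the presence of the critical power were found in \cite{Haitao,HSS}. Problem \eqref{eq:P} was introduced by Biagi and Vecchi \cite{BV}, who asked how many solutions it has as $\lambda$ varies. They proved that there is $\Lambda_\e\in(0,\infty)$ such that a solution exists if and only if $\lambda\leq\Lambda_\e$. They also obtained a second solution when $\lambda$ is small and $\e$ is then taken small enough, and for every $\lambda<\Lambda_\e$ when $n=3$ and $s<\frac12$.

Results of this kind produce particular solutions of low energy and give no control of the others. To bound the number of solutions from above, or to use degree theory, one first has to answer the following question.
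\begin{center}
\emph{Can solutions of \eqref{eq:P} blow up while $\lambda$ stays away from zero?}
\end{center}
The blow-up method of Gidas and Spruck \cite{GS} does not decide this, because the limit equation $-\Delta u=u^{2^*-1}$ has positive solutions in $\R^n$. The closest results we know for mixed operators are these.
\begin{itemize}
\item The mixed Sobolev inequality and the Brezis--Nirenberg problem are studied in \cite{BDVV}. The analogue of \eqref{eq:P} with a concave term is treated in \cite{BV2}.
\item Dhanya and Pramanik \cite{DP} prove global multiplicity for quasilinear versions of \eqref{eq:P}. For the linear operator and the critical power, their range is again $n=3$, $s<\frac12$.
\item Bal and Das \cite{BD} use a priori bounds for the singular problem with a \emph{subcritical} power, in strictly convex domains.
\item Bhakta, Biswas and Das \cite{BBD} prove compactness for the critical equation with a superlinear perturbation, for sequences of solutions of \emph{bounded energy}. The number $6-4s$ appears in their hypotheses, and also in the energy estimates of \cite{Tripathi}.
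\end{itemize}

Our main result needs neither an energy bound nor any convexity.

\begin{theorem}\label{thm:main}
Assume that $n<6-4s$, and let $\lambda_0>0$. There is $C=C(n,s,\gamma,\Omega,\lambda_0)$ such that
$$\|u\|_{L^\infty(\Omega)}\leq C$$
for every $\e\in(0,1]$, every $\lambda\geq\lambda_0$ and every weak solution $u$ of \eqref{eq:P}. For fixed $\e$, the set of these pairs $(\lambda,u)$ is compact in $\R\times\big(H^1_0(\Omega)\cap C(\overline\Omega)\big)$.
\end{theorem}

We outline the proof. For the Laplacian, interior bounds at the critical exponent come from Schoen's inequality $\sup u\cdot\inf u\leq C$, which can be proved by moving spheres \cite{LZ}. Bounds near a nonconvex boundary come from the Kelvin transform \cite{FLN}. Both arguments use conformal invariance, and $\LL$ has none, since its two parts transform with different weights. Comparing $u$ with its Kelvin transform therefore produces an error which contains $\fl u$, and no pointwise bound on this error is available in advance.

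We control the error in an averaged sense. Every solution satisfies $\fint_{B_r}u\leq Cr^{-(n-2)/2}$ on all balls, including those that meet $\partial\Omega$. At scale $r$ the nonlocal term is weaker than the Laplacian by a factor $r^{2-2s}$. The product of these two powers is summable over small dyadic scales exactly when $n<6-4s$. In that case we absorb the error into a small corrector that vanishes linearly on the sphere. The corrector is in turn dominated by means of the lower bound $u\geq c\,\mathrm{dist}(\cdot,\partial\Omega)$, which the singular term provides. The outcome is one reflection principle, Proposition \ref{prop:reflection}, that gives both the interior and the boundary estimate.

Several ingredients are borrowed. Correctors in reflection arguments go back to Chen and Lin \cite{CL1}, for the prescribed scalar curvature equation. There the flatness order $\frac{n-2}2$ is a threshold \cite{CL1,CL2}, and the order $2-2s$ plays the part of the flatness here. Nonlocal maximum principles for odd functions are found in \cite{CLZ,JW}. Kelvin comparison for the mixed operator is used in \cite{WX}, in $\R^n$ and at the \emph{fractional} critical exponent.

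The restriction on the dimension cannot be relaxed, however small $\e$ is.

\begin{theorem}\label{thm:sharp}
Assume that $n\geq6-4s$, let $\Omega$ be the unit ball and let $\e\in(0,1]$. There is $\lambda_0>0$ such that, for every $M\geq1$, problem \eqref{eq:P} has a weak solution with $\|u\|_{L^\infty(\Omega)}=M$ for some $\lambda\geq\lambda_0$.
\end{theorem}

In these dimensions our method still gives information when $\e$ is small, which is the regime of \cite{BV}. A solution is then either uniformly bounded or very large.

\begin{theorem}\label{thm:gap}
Assume that $n\geq6-4s$, and let $\lambda_0>0$. There are $C,c>0$, depending only on $n,s,\gamma,\Omega,\lambda_0$, with the following property. Every weak solution of \eqref{eq:P} with $\e\in(0,1]$ and $\lambda\geq\lambda_0$ satisfies either $\|u\|_{L^\infty(\Omega)}\leq C$ or
$$\|u\|_{L^\infty(\Omega)}\geq
\begin{cases}
c\,\e^{-\frac{n-2}{n+4s-6}}&\text{if }n>6-4s,\\
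\exp(c/\e)&\text{if }n=6-4s.
\end{cases}$$
\end{theorem}

We do not claim that these two rates are optimal. Finally, compactness allows us to count the solutions exactly near the extremal parameter, in any domain.

\begin{corollary}\label{cor:exact}
Assume that $n<6-4s$ and let $\e\in(0,1]$. There is $\lambda_1\in(0,\Lambda_\e)$ such that \eqref{eq:P} has
\begin{itemize}
\item[a)] exactly one weak solution for $\lambda=\Lambda_\e$;
\item[b)] exactly two weak solutions for $\lambda_1<\lambda<\Lambda_\e$;
\item[c)] at least two weak solutions for $0<\lambda\leq\lambda_1$.
\end{itemize}
\end{corollary}

Section \ref{sec:prel} fixes the notation and proves the averaged estimates. The reflection principle is established in Section \ref{sec:aux}. Theorems \ref{thm:main} and \ref{thm:gap} are proved together in Section \ref{sec:proof}, and Section \ref{sec:last} contains the proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:exact}.

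\section{Preliminaries}\label{sec:prel}

\noindent\textbf{i) Notation and weak solutions.} We write
$$p=2^*-1,\qquad a=\frac{n-2}{2}=\frac2{p-1},\qquad \beta=2-2s,$$
so that $n<6-4s$ means $a<\beta$. Unless stated otherwise, constants $C,c>0$ depend only on $n,s,\gamma,\Omega,\lambda_0$. We denote by $d$ the signed distance from $\partial\Omega$, positive in $\Omega$. We fix $\tilde d\in C^\infty(\R^n)$, bounded together with its derivatives, such that $\Omega=\{\tilde d>0\}$ and $\tilde d=d$ near $\partial\Omega$.

We use the normalization of \cite{BV}:
$$\fl v(x)=2\,\mathrm{P.V.}\!\int_{\R^n}\frac{v(x)-v(y)}{|x-y|^{n+2s}}\,dy=\int_{\R^n}\frac{\delta^2_hv(x)}{|h|^{n+2s}}\,dh,$$
where $\delta_h^2v(x)=2v(x)-v(x+h)-v(x-h)$. We recall that
\begin{equation}\label{eq:powers}
\fl|x|^{-\alpha}=c_\alpha|x|^{-\alpha-2s}\quad\text{with $c_\alpha>0$, for }0<\alpha<n-2s.
\end{equation}
This applies to $\alpha=n-2$ and to $\alpha=\beta$.

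Let $\X$ be the space of functions in $H^1_0(\Omega)$, extended by zero. The quadratic form of $\LL$ on $\X$ is $\int|\nabla v|^2+\e[v]_s^2$, where
$$[v]_s^2=\iint_{\R^{2n}}\frac{|v(x)-v(y)|^2}{|x-y|^{n+2s}}\,dx\,dy.$$
A \emph{weak solution} of \eqref{eq:P} is a function $u\in\X$, positive in $\Omega$, such that $u^{-\gamma}\in L^1_{\rm loc}(\Omega)$ and the equation holds in $\mathcal D'(\Omega)$. We take the following facts from \cite[Remark 2.3, Theorem 3.8 and Lemma 4.1]{BV}.
\begin{itemize}
\item Each weak solution is bounded, and is locally bounded away from zero in $\Omega$.
\item The equation may be tested with any element of $\X$.
\item The threshold $\Lambda_\e$ is bounded above uniformly in $\e\in(0,1]$.
\end{itemize}
We also use the weak comparison principle for $\LL$, which follows by testing with a positive part.

\medskip
\noindent\textbf{ii) A local estimate for $\LL$.} The point of the next lemma is its uniformity in the coefficient of the nonlocal term.

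\begin{lemma}\label{lem:local}
Let $\eta\in[0,1]$ and $0\leq v\in L^\infty(\R^n)$. Assume that $\mathcal L_\eta v=g$ in $\mathcal D'(B_5)$ with $0\leq g\in L^1_{\rm loc}(B_5)$, and put $T=\int_{\R^n} v(y)(1+|y|)^{-n-2s}dy$. Then, for $|h|\leq1$,
$$\int_{B_1}|v(\cdot+h)-v|\leq CT|h|,\qquad \int_{B_1}|\delta_h^2v|\leq CT|h|^{1+s}.$$
Moreover $\|v\|_{C^{k+1}(B_1)}\leq C_k(T+\|g\|_{W^{k,\infty}(B_3)})$ for $k\geq0$. The constants depend only on $n,s,k$.
\end{lemma}

\begin{proof}
The reciprocal $\mathfrak m(\xi)$ of the symbol of $\mathcal L_\eta$ satisfies $|D^j\mathfrak m(\xi)|\leq C_j|\xi|^{-2-j}$ uniformly in $\eta$. By a dyadic decomposition in $\xi$, the fundamental solution $\Gamma$ satisfies $|D^j\Gamma(x)|\leq C_j|x|^{2-n-j}$.

Take a radial $\chi\in C_0^\infty(B_1)$ equal to $1$ near the origin, and set $H=\chi\Gamma$. Then $\mathcal L_\eta H=\delta_0-Q$, where $Q=\mathcal L_\eta((1-\chi)\Gamma)$ is smooth with bounded derivatives. For $|x|\geq2$ we have $Q=-\eta\fl H$. Hence $|D^jQ(x)|\leq C_j(1+|x|)^{-n-2s}$ on $\R^n$. Testing the equation with $H*\zeta$, for $\zeta\in C_0^\infty(B_2)$, gives
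$$v=H*(g\mathbf 1_{B_3})+Q*v\quad\text{in }B_2.$$
Here $\|Q*v\|_{C^j(B_2)}\leq C_jT$. Since $g\geq0$, testing with a cutoff gives $\int_{B_3}g\leq CT$. All the claims now follow from $\|\nabla H\|_{L^1}\leq C$ and $\|\delta_h^2H\|_{L^1}\leq C|h|^2\log(2/|h|)$.
\end{proof}

In particular, weak solutions of \eqref{eq:P} are smooth in $\Omega$ and satisfy the equation pointwise.

\medskip
\noindent\textbf{iii) Estimates valid for every solution.}

\begin{lemma}\label{lem:barriers}
\begin{itemize}
\item[1)] There is $c_0>0$ such that every weak solution of \eqref{eq:P} with $\lambda\geq\lambda_0$ satisfies $u\geq c_0d$ in $\Omega$.
\item[2)] If $v\in\X$, $0\leq v\leq K$ and $\LL v\leq Kd^{-\gamma}$ in $\Omega$, then $v\leq CKd^{3/4}$ in $\Omega$.
\end{itemize}
Consequently, weak solutions are continuous on $\R^n$.
\end{lemma}

\begin{proof}
We have $\LL u\geq\min\{\lambda_0,1\}$. Since $\tilde d_+\geq\tilde d$ with equality in $\Omega$, we also have $\LL\tilde d_+\leq\LL\tilde d\leq C$ in $\Omega$. Comparison gives 1).

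The function $\psi=\tilde d_+^{\,3/4}$ belongs to $\X$. Near $\partial\Omega$ it satisfies $-\Delta\psi\geq c\,d^{-5/4}$ and $|\delta_h^2\psi|\leq C\min\{|h|^2d^{-5/4},1\}$. The second bound gives $\fl\psi=o(d^{-5/4})$ as $d\to0$. Thus $\LL\psi\geq d^{-\gamma}$ in a strip $\{0<d<c\}$, and comparison in this strip gives 2).
\end{proof}

The interior part of the next lemma is the usual test function estimate; see \cite{GLX} for the mixed operator.

\begin{lemma}\label{lem:averages}
There is $C=C(n,s,\Omega)$ such that every weak solution of \eqref{eq:P} satisfies
$$\fint_{B_r(x_0)}u\leq Cr^{-a}\qquad\text{for all }x_0\in\R^n,\ r>0.$$
\end{lemma}

\begin{proof}
By covering, it is enough to treat small $r$ in the two cases $B_{2r}(x_0)\Subset\Omega$ and $x_0\in\partial\Omega$. Let $\xi=(1-|x-x_0|^2/(4r^2))_+$, let $j=j(n)$ be a large integer, and let $p'=p/(p-1)$. Note that $2p'=a+2=ap$.

Suppose that $x_0\in\partial\Omega$, and put $\psi=\tilde d_+\xi^j$. For $x\in\Omega$ we claim that
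$$\delta_h^2\psi(x)\leq Cr^{-1}\xi(x)^{j-2}\min\{|h|,r\}^2.$$
If $|h|\leq r\xi(x)$, this follows from $\delta_h^2\psi(x)\leq\delta_h^2(\tilde d\xi^j)(x)$ and Taylor's formula. Otherwise it follows from $\delta^2_h\psi(x)\leq2\psi(x)\leq4r\xi(x)^j$. Hence $\LL\psi\leq Cr^{-1}\xi^{j-2}$ in $\Omega$. By convexity, $|\nabla d|=1$ and Young's inequality,
$$\LL(\psi^2)\leq2\psi\LL\psi-2|\nabla\psi|^2\leq-\tfrac12\xi^{2j}+Cr^{-2}d^2\xi^{2j-4}\quad\text{in }\Omega.$$
By density, this inequality may be tested with $u$. Since $\LL u\geq u^p$, we get
$$\int u^pd^2\xi^{2j}+\frac12\int u\xi^{2j}\leq Cr^{-2}\int ud^2\xi^{2j-4}\leq\int u^pd^2\xi^{2j}+Cr^{n+2-2p'},$$
which is the claim.

If $B_{2r}(x_0)\Subset\Omega$, the same computation of second differences gives $\LL(\xi^j)\leq Cr^{-2}\xi^{j-2}$. Testing with $\xi^j$ yields $\int u^p\xi^j\leq Cr^{n-ap}$, and H\"older's inequality concludes the proof.
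\end{proof}

\section{Some auxiliary results}\label{sec:aux}

Throughout this section $u$ is a weak solution of \eqref{eq:P} with $\lambda\geq\lambda_0$. No relation between $n$ and $s$ is assumed.

\medskip
\noindent\textbf{i) The size of the nonlocal term.} Set
$$M=\max\{e,\|u\|_{L^\infty(\Omega)}\},\qquad \ell=M^{-1/a},\qquad N(r)=(r+\ell)^{-a}.$$
Lemma \ref{lem:averages} and the bound $u\leq M$ give
\begin{equation}\label{eq:morrey}
\fint_{B_r(x)}u\leq CN(r)\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
Suppose that $r\leq1$ and $B_{5r}(x)\subset\Omega$. For $|h|\leq r$ we apply Lemma \ref{lem:local} to $u(x+r\,\cdot)$, with $\eta=\e r^\beta$ and $T\leq CN(r)$. For $|h|>r$ we use \eqref{eq:morrey}. Thus, for all $h\in\R^n$,
\begin{equation}\label{eq:differences}
\begin{split}
\fint_{B_r(x)}|u(\cdot+h)-u|&\leq CN(r)\min\{1,|h|/r\},\\
\fint_{B_r(x)}|\delta_h^2u|&\leq CN(r)\min\{1,|h|/r\}^{1+s}.
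\end{split}
\end{equation}

Let $\sigma=\min\{\frac12,\beta,1-\gamma,|\beta-a|\}$, where the last entry is omitted if $a=\beta$. We define a function $\varphi$ on $(0,\infty)$ and a number $\Upsilon$ by
\begin{equation}\label{eq:Upsilon}
\begin{array}{lll}
\varphi(r)=r^\sigma,&\Upsilon=0&\text{if }a<\beta,\\[2pt]
\varphi(r)=r^\sigma+\e\min\{r/\ell,1\}^\sigma,&\Upsilon=\e\log M&\text{if }a=\beta,\\[2pt]
\varphi(r)=r^\sigma+\e\ell^{\beta-a}\min\{r/\ell,\ell/r\}^\sigma,&\Upsilon=\e M^{1-\beta/a}&\text{if }a>\beta.
\end{array}
\end{equation}
Only the first line is needed for Theorem \ref{thm:main}. In all three cases,
\begin{align}
&r^\beta+r^{1-\gamma}+\e r^\beta N(r)\leq3\varphi(r)&&\text{for }r\leq1,\label{eq:phi1}\\
&\varphi(r)\leq\varphi(\rho)\max\{r/\rho,\rho/r\}^{1/2}&&\text{for }r,\rho>0,\label{eq:phi2}\\
&\textstyle\sum_{i\geq0}\varphi(2^{-i}\delta)\leq C(\delta^\sigma+\Upsilon)&&\text{for }\delta\leq1.\label{eq:phi3}
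\end{align}

\medskip
\noindent\textbf{ii) Inversions.} Fix a sphere of radius $\mu\in(0,1)$, and take its centre as the origin. \emph{No constant below depends on the sphere.} Let $\Sigma=\{|x|>\mu\}$ and
$$\theta(x)=\frac{\mu}{|x|},\quad x^*=\theta(x)^2x,\quad v^*(x)=\theta(x)^{n-2}v(x^*),\quad v^\#(x)=\theta(x)^{n+2}v(x^*).$$
We call $v$ \emph{odd} if $v^*=-v$. We also set
$$t(x)=|x|-\mu,\qquad\omega(\rho)=\frac{\rho}{\rho+\mu},\qquad\Psi=1-\theta^{n-2},\qquad\kappa=\theta^\beta.$$
The function $\omega$ is increasing and $\omega(\rho)/\rho$ is decreasing. The function $\Psi=1-1^*$ is odd and harmonic. In $\Sigma$ we have $\omega(t)=t/|x|$ and $\omega(t)\leq\Psi\leq(n-2)\omega(t)$.

The fractional Kelvin identity reads $\fl[\theta^{n-2s}v(x^*)]=\theta^{n+2s}(\fl v)(x^*)$; see for instance \cite[Appendix A]{RS1}. Define
$$\Aa v=\kappa\,\fl(\kappa v),\qquad \MM=-\Delta+\e\Aa.$$
Then
\begin{equation}\label{eq:kelvin}
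\Aa(v^*)=(\fl v)^\#,\qquad \MM(v^*)=(\LL v)^\#.
\end{equation}
In particular $\Aa(1^*)=0$, and \eqref{eq:powers} gives
\begin{equation}\label{eq:APsi}
0\leq\Aa\Psi=\Aa1\leq C|x|^{-2s}\quad\text{in }\Sigma.
\end{equation}

Let $b(x,y)=|x^*-y|/\theta(x)=|x-y^*|/\theta(y)$. For $x,y\in\Sigma$,
\begin{equation}\label{eq:b1}
b^2-|x-y|^2=\mu^{-2}(|x|^2-\mu^2)(|y|^2-\mu^2),\qquad b+\mu\geq|x||y|/\mu,
\end{equation}
and therefore
\begin{equation}\label{eq:b2}
b(x,y)\geq\max\{|x-y|,\,t(x),\,t(y)\}.
\end{equation}

We measure errors against the function
$$\Theta(x)=\frac{\omega(t)\varphi(t)}{t^2}=\frac{\varphi(t)}{t\,|x|},\qquad t=t(x),\quad x\in\Sigma.$$
Let $x\in\Sigma\cap B_1$. From \eqref{eq:phi1} and \eqref{eq:phi2} we get
\begin{equation}\label{eq:Theta1}
1+t^{-\gamma}+|x|^{-2s}+|x|^{-2}\varphi(|x|)\leq C\Theta(x),
\end{equation}
\begin{equation}\label{eq:Theta2}
\Theta\leq C\omega(t)r^{-2}\varphi(r)\quad\text{on $B_r(x)$, for }r\leq t/64.
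\end{equation}
We also have the tail estimate
\begin{equation}\label{eq:tail}
\int_{\R^n}\big(1+\e u(y)\big)\frac{\omega(t+|x-y|)}{(t+|x-y|)^{n+2s}}\,dy\leq C\Theta(x).
\end{equation}
Indeed, by \eqref{eq:morrey}, the region where $t+|x-y|$ is comparable to $\rho=2^it$ contributes at most $C\omega(\rho)\rho^{-2s}(1+\e N(\rho))$. If $\rho\leq1$, this is at most $C\omega(\rho)\rho^{-2}\varphi(\rho)\leq C2^{-i/2}\Theta(x)$. The terms with $\rho>1$ add up to at most a constant.

\medskip
\noindent\textbf{iii) The error and its corrector.} By \eqref{eq:kelvin}, $u^*$ solves an equation for $\MM$. The function $u$ satisfies
$$\MM u=\LL u+\e E,\qquad E:=\Aa u-\fl u.$$
We place the error on $u$ rather than on $u^*$ for a specific reason. In the applications $u$ will be evaluated at points whose distance from $\partial\Omega$ is at least comparable to $t$, so interior estimates suffice. Note that $E$ is smooth in $\Omega\cap\Sigma$.

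\begin{lemma}\label{lem:error}
Let $x\in\Sigma$ and $t=t(x)$, and assume that $B_{t/8}(x)\subset\Omega\cap B_1$. Then
$$\e\int_{B_r(x)}|E|\leq C\,\omega(t)\,r^{n-2}\varphi(r)\qquad\text{for }0<r\leq t/64.$$
\end{lemma}

\begin{proof}
For $x'\in B_r(x)$ we have
$$E(x')=2\,\mathrm{P.V.}\!\int_{\R^n}\frac{(\kappa(x')^2-1)u(x')-(\kappa(x')\kappa(y)-1)u(y)}{|x'-y|^{n+2s}}\,dy.$$
We split this integral into pieces. By \eqref{eq:phi1} and \eqref{eq:Theta2}, it suffices to bound the mean over $B_r(x)$ of the modulus of each piece by $C\omega(t)r^{-2s}N(r)$ or by $C\Theta(x)/\e$.

\smallskip
\textsc{Step 1:} the region $y=x'+h$, $|h|<t/64$. The numerator equals
\begin{multline*}
(\kappa(x')^2-1)\big(u(x')-u(y)\big)+\kappa(x')\big(\kappa(x')-\kappa(y)\big)\big(u(y)-u(x')\big)\\
+\kappa(x')\big(\kappa(x')-\kappa(y)\big)u(x').
\end{multline*}
On $B_{t/8}(x)$ we have $|\kappa^2-1|\leq C\omega(t)$ and $|D^j\kappa|\leq C|x|^{-j}$. In the first and third terms we symmetrize in $h$. By \eqref{eq:morrey} and \eqref{eq:differences}, the three means are bounded by $CN(r)$ times
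$$\omega(t)\!\int_{\R^n}\!\frac{\min\{1,|h|/r\}^{1+s}}{|h|^{n+2s}}\,dh,\qquad
\frac1{|x|}\int_{|h|<t}\!\frac{|h|\min\{1,|h|/r\}}{|h|^{n+2s}}\,dh,\qquad\frac{t^{2-2s}}{|x|^2},$$
respectively. Each of these is at most $C\omega(t)r^{-2s}$. For the second one, use $|h|\leq t\min\{1,|h|/r\}$.

\smallskip
\textsc{Step 2:} the region $|x'-y|\geq t/64$. Here $|x'-y|\geq c(t+|x-y|)$. The term containing $u(x')$ contributes at most $C\omega(t)t^{-2s}u(x')$, whose mean has the required size by \eqref{eq:morrey}.

Consider the term containing $u(y)$. If $|y|\geq\mu/2$, then
$$|\kappa(x')\kappa(y)-1|\leq C\omega(t+|x-y|),$$
and \eqref{eq:tail} applies. If $|y|<\mu/2$, then $|x'-y|\geq c|x|$. Since $a+\beta<n$, a dyadic sum of \eqref{eq:morrey} gives
$$\int_{B_{\mu/2}}\kappa u\leq C\mu^nN(\mu)\leq C|x|^nN(|x|).$$
So this part is at most $C|x|^{-2s}N(|x|)$, which is at most $C\Theta(x)/\e$ by \eqref{eq:phi1} and \eqref{eq:Theta1}.
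\end{proof}

\begin{lemma}\label{lem:corrector}
Let $D\subset\Sigma\cap B_1$ be open, with diameter at most $\delta\leq1$. Let $\EE\geq0$ be locally Lipschitz in $D$, and assume that
\begin{equation}\label{eq:admissible}
\int_{D\cap B_r(x)}\EE\leq K\omega(t(x))\,r^{n-2}\varphi(r)\qquad\text{for }x\in D,\ 0<r\leq t(x)/64.
\end{equation}
Then there is an odd function $Z$, of class $C^2$ in $D$ and lower semicontinuous on $\overline\Sigma$, such that
$$\MM Z\geq\EE\ \text{ in }D,\qquad 0\leq Z\leq CK(\delta^\sigma+\Upsilon)\Psi\ \text{ in }\overline\Sigma.$$
\end{lemma}

\begin{proof}
Let $G(x,y)=c_n(|x-y|^{2-n}-b(x,y)^{2-n})$ be the Green function of $-\Delta$ in $\Sigma$. Its second term is the Kelvin transform in $x$ of the first, so $G(\cdot,y)$ is odd. We set
$$Z(x)=\int_DG(x,y)\EE(y)\,dy.$$

\textsc{Step 1:} the upper bound. By \eqref{eq:b1},
$$1-\frac{|x-y|^2}{b^2}\leq\frac{4\,\omega(t(x))\,\omega(t(y))}{\omega(b)^2}.$$
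Together with \eqref{eq:b2}, this gives
\begin{equation}\label{eq:green}
0\leq G(x,y)\leq C\Psi(x)\,|x-y|^{2-n}\frac{\omega(t(y))}{\omega(|x-y|+t(y))^2}\qquad\text{for }x,y\in\Sigma.
\end{equation}
We claim that, for every ball $B_\rho(x_0)$ with $\rho\leq1$,
\begin{equation}\label{eq:claim}
I:=\int_{D\cap B_\rho(x_0)}\frac{\omega(t(y))}{\omega(\rho+t(y))^2}\,\EE(y)\,dy\leq CK\rho^{n-2}\varphi(\rho).
\end{equation}
If some $x'\in D\cap B_\rho(x_0)$ has $t(x')\geq128\rho$, this follows from \eqref{eq:admissible} on $B_{2\rho}(x')$.

Otherwise, by Besicovitch's theorem, we cover $D\cap B_\rho(x_0)$ with balls $B_{t(x_i)/64}(x_i)$ that are centred in this set and have bounded overlap. They lie in $U=B_{3\rho}(x_0)\cap\{0<t<130\rho\}$. By \eqref{eq:admissible}, the integral of $\EE\mathbf 1_D$ over each of them is at most $CK$ times that of $\Theta$. Hence, by \eqref{eq:phi2},
$$I\leq\frac{CK}{\omega(\rho)^2}\int_U\omega(t)\Theta\,dy\leq\frac{CK\varphi(\rho)}{\omega(\rho)^2}\int_U\frac{(\rho/t(y))^{1/2}}{|y|^2}\,dy.$$
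The last integral is at most $C\rho^n(\rho+\mu)^{-2}$. For $\rho\leq\mu$ this follows from $|y|\geq\mu$, and for $\rho>\mu$ from polar coordinates and $n\geq3$. This proves \eqref{eq:claim}.

Now fix $x\in\Sigma$. We apply \eqref{eq:green} and \eqref{eq:claim} on each shell $\rho/2\leq|x-y|<\rho$, with $\rho=2^{-i}\delta$. On the remaining set $\{y\in D:|x-y|\geq\delta\}$ we apply them with $\rho=\delta$ and $x_0\in D$. The bound on $Z$ follows from \eqref{eq:phi3}.

\smallskip
\textsc{Step 2:} the differential inequality. By Fatou's lemma $Z$ is lower semicontinuous on $\overline\Sigma$. By potential theory, $Z\in C^2(D)$ and $-\Delta Z=\EE$ in $D$. From \eqref{eq:powers}, \eqref{eq:kelvin} and $|x^*-y^*|=\theta(x)\theta(y)|x-y|$ we obtain, for $y\in\Sigma$,
$$\Aa G(\cdot,y)(x)=c\,\theta(x)^{2+\beta}\Big(\theta(y)^{-2s}|x-y|^{\beta-n}-b(x,y)^{\beta-n}\Big)\quad\text{in }\mathcal D'(\Sigma),$$
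with $c>0$. This is nonnegative, because $\theta(y)<1$ and $b\geq|x-y|$. By Step 1 and oddness we may apply Fubini's theorem, which gives $\Aa Z\geq0$ in $D$.
\end{proof}

\medskip
\noindent\textbf{iv) The reflection principle.} For an open set $D\subset\Sigma$ we write
$$D^*=\{x^*:x\in D\},\qquad \widehat D=\bigcup_{x\in D}B_{t(x)/8}(x).$$

\begin{proposition}\label{prop:reflection}
For every $m\in(0,1]$ there is $\delta(m)\in(0,1)$, depending only on $m,n,s,\gamma,\Omega,\lambda_0$, with the following property. Assume that $\Upsilon\leq\delta(m)$. Let $D\subset\Sigma$ be an open set of diameter at most $\delta(m)$ such that
\begin{itemize}
\item[a)] $\widehat D\subset\Omega\cap B_1$, $D^*\subset\Omega$ and $u\geq2m\Psi$ in $\widehat D$;
\item[b)] $u^*\leq m\Psi$ in $\Sigma\setminus D$;
\item[c)] $(u^*)^p\leq u^p+1$ in $D$.
\end{itemize}
Then $u^*\leq u$ in $D$.
\end{proposition}

\begin{proof}
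Let $K\geq1$ be a constant, to be fixed in terms of $m$, and put $\EE=\e|E|+K\Theta$ in $D$. By Lemma \ref{lem:error} and \eqref{eq:Theta2}, $\EE$ satisfies \eqref{eq:admissible} with constant $CK$. Let $Z$ be given by Lemma \ref{lem:corrector}. We choose $\delta(m)$, depending on $K$, so small that
$$0\leq Z\leq m\Psi\quad\text{in }\overline\Sigma.$$
It is then enough to show that the odd function
$$W=u-u^*-m\Psi+Z$$
is nonnegative in $D$. From a) and b) we know that
\begin{equation}\label{eq:Wout}
W\geq0\ \text{ in }\widehat D\setminus D,\qquad W\geq-2\Psi\ \text{ in }\Sigma\setminus D,\qquad W\leq u\ \text{ in }\Sigma.
\end{equation}
Moreover $W=0$ on $\partial\Sigma$, and $\partial D\cap\Sigma\subset\widehat D\setminus D$. So $W\geq0$ on $\partial D$.

Suppose that $W$ is negative somewhere in $D$. By lower semicontinuity, its minimum over $\overline D$ is attained at some $x\in D$. Write $t=t(x)$.

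\smallskip
\textsc{Step 1:} a lower bound for $\MM W(x)$. Since $W(x)<0$, assumption a) gives $u^*(x)\geq m\Psi(x)\geq mt$. As $\theta(x)\leq1$ and $\lambda\leq C$, assumption c) yields
$$(\LL u)^\#(x)\leq u^*(x)^p+\lambda u^*(x)^{-\gamma}\leq\LL u(x)+1+C(mt)^{-\gamma}.$$
By \eqref{eq:kelvin},
$$\MM W=\LL u+\e E-(\LL u)^\#-\e m\Aa\Psi+\MM Z.$$
Hence \eqref{eq:APsi} and \eqref{eq:Theta1} give
\begin{equation}\label{eq:lower}
\MM W(x)\geq(K-C_1m^{-\gamma})\,\Theta(x).
\end{equation}

\textsc{Step 2:} an upper bound for $\MM W(x)$. We have $-\Delta W(x)\leq0$ and
$$\Aa W(x)=2\kappa(x)\,\mathrm{P.V.}\!\int_{\R^n}\kappa(y)\frac{W(x)-W(y)}{|x-y|^{n+2s}}\,dy+W(x)\,\Aa1(x).$$
The last term is nonpositive. Using $W(x)<0$, the substitution $y\mapsto y^*$ and the oddness of $W$, we get
$$\int_{B_\mu}\kappa(y)\frac{W(x)-W(y)}{|x-y|^{n+2s}}\,dy\leq-\int_{B_\mu}\frac{\kappa(y)W(y)}{|x-y|^{n+2s}}\,dy=\int_\Sigma\frac{W(y)}{b(x,y)^{n+2s}}\,dy.$$
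For $y\in\Sigma$, the choice of $x$ gives
$$W(x)-W(y)\leq-W_+(y)+W_-(y)\mathbf 1_{\Sigma\setminus D}(y).$$
Since $|x-y|\leq b(x,y)$ and $\kappa\leq1$ in $\Sigma$, we arrive at
$$\Aa W(x)\leq2\int_{\Sigma\setminus D}\frac{W_-(y)}{|x-y|^{n+2s}}\,dy+2\int_\Sigma\frac{(1-\kappa(y))\,W_+(y)}{b(x,y)^{n+2s}}\,dy.$$

By \eqref{eq:Wout}, the first integrand vanishes unless $|x-y|\geq t/8$, and in that case $W_-(y)\leq C\omega(t+|x-y|)$. In the second integral we have $W_+\leq u$, and \eqref{eq:b2} gives $1-\kappa(y)\leq C\omega(b)$ and $b\geq\frac12(t+|x-y|)$. Since $\omega(b)b^{-n-2s}$ is decreasing in $b$, estimate \eqref{eq:tail} applies to both integrals. Therefore
\begin{equation}\label{eq:upper}
\MM W(x)\leq\e\Aa W(x)\leq C_2\,\Theta(x).
\end{equation}

The constants $C_1$ and $C_2$ do not depend on $K$. With $K=C_1m^{-\gamma}+C_2+1$, inequalities \eqref{eq:lower} and \eqref{eq:upper} contradict each other.
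\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gap}}\label{sec:proof}

We keep the notation of Section \ref{sec:aux}, now for spheres $\partial B_\mu(z)$ with arbitrary centre. We use Proposition \ref{prop:reflection} twice, in the same way. Suppose that the sets $D_\mu$, for $\mu$ in an interval, satisfy all its assumptions except possibly c). Then
$$\Xi(\mu)=\sup_{D_\mu}\big((u^*)^p-u^p\big)_+$$
takes no value in $(0,1]$. If $\Xi$ is continuous and tends to $0$ at the left endpoint of the interval, it follows that $\Xi\equiv0$. In other words, $u^*\leq u$ in every $D_\mu$.

\medskip
\noindent\textbf{1) The estimate near the boundary.}

\begin{lemma}\label{lem:boundary}
There are $\rho_0,c_1>0$ such that, if $\Upsilon\leq c_1$, then
$$\sup_\Omega u\leq2^{n-2}\sup_{\{d\geq\rho_0/4\}}u.$$
\end{lemma}

\begin{proof}
Choose $r_0\leq\frac12$ such that $\Omega$ has an exterior tangent ball of radius $2r_0$ at each boundary point. With $c_0$ as in Lemma \ref{lem:barriers}, let
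$$m=\min\Big\{1,\frac{c_0r_0}{6(n-2)}\Big\},\qquad c_1=\delta(m).$$
Fix $x_0\in\partial\Omega$, with outer unit normal $\mathbf n$. Put $z=x_0+r_0\mathbf n$ and
$$D_\mu=\big(\Omega\cap B_\mu(z)\big)^*\qquad\text{for }r_0<\mu\leq r_0+\rho_0.$$

The cap $\Omega\cap B_\mu(z)$ does not meet $B_{2r_0}(x_0+2r_0\mathbf n)$. Hence the cap and $D_\mu$ both lie in $B_{C\sqrt{\rho_0}}(x_0)$. The derivative of $d$ along rays issuing from $z$ equals $1$ at $x_0$. So we can fix $\rho_0\leq r_0$, independently of $x_0$, such that
\begin{itemize}
\item this derivative is at least $\frac12$ in $B_{C\sqrt{\rho_0}}(x_0)$;
\item $D_\mu$ has diameter at most $\delta(m)$, and $\widehat D_\mu\subset B_1(z)$.
\end{itemize}
For $x\in D_\mu$ we then have
\begin{equation}\label{eq:dt}
d(x)\geq d(x^*)+\tfrac12|x-x^*|\geq\tfrac12t(x).
\end{equation}
It follows that $d\geq t/3$ in $\widehat D_\mu$. Thus $\widehat D_\mu\subset\Omega$, and in this set $u\geq c_0t/3\geq2m\Psi$. This is a). Assumption b) holds because $u^*=0$ in $\Sigma\setminus D_\mu$.

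For the same reason, the supremum defining $\Xi(\mu)$ may be taken over all of $\Sigma$. Since $u$ is continuous with compact support, $\Xi$ is continuous and $\Xi(\mu)\to0$ as $\mu\downarrow r_0$. Therefore $u^*\leq u$ in $D_\mu$ for $\mu=r_0+\rho_0$.

Finally, let $0<d(x)\leq\rho_0/2$, and take as $x_0$ the boundary point nearest to $x$. For $\mu=r_0+\rho_0$ we have $x^*\in D_\mu$ and $t(x^*)\geq\rho_0/2$. So $d(x^*)\geq\rho_0/4$ by \eqref{eq:dt}, and
$$u(x)\leq2^{n-2}u^*(x^*)\leq2^{n-2}u(x^*).$$
This proves the lemma.
\end{proof}

\medskip
\noindent\textbf{2) The interior estimate.} The passage from reflection in spheres to a bound for $\nabla\log u$ is a known device; see \cite{LL}.

\begin{lemma}\label{lem:interior}
For every $\rho_1>0$ there are $c_2,C>0$, depending also on $\rho_1$, such that $\Upsilon\leq c_2$ implies $u\leq C$ in $\{d\geq\rho_1\}$.
\end{lemma}

\begin{proof}
Set
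$$m=\min\{1,c_0\rho_1/4\},\qquad c_2=\delta(m),\qquad R=\min\{\rho_1/8,\delta(m)/2\}.$$
Let $d(x_1)\geq\rho_1$. By Lemma \ref{lem:barriers}, $u\geq2m$ in $B_{4R}(x_1)\subset\Omega$.

Let $y$ maximize $(R-|x-x_1|)^au(x)$ over $\overline{B_R(x_1)}$. Put $2\tau=R-|y-x_1|$ and $P=u(y)$. Then
\begin{equation}\label{eq:selection}
R^au(x_1)\leq(2\tau)^aP,\qquad u\leq2^aP\ \text{ in }B_\tau(y).
\end{equation}
Define
$$\bar\mu=\min\Big\{\frac\tau4,\ R\Big(\frac{m}{2^{a+1}P}\Big)^{\frac1{n-2}}\Big\}.$$

For $z\in B_{\tau/2}(y)$ and $0<\mu\leq\bar\mu$, let $D_\mu=\{\mu<|x-z|<R\}$. Assumption a) holds because $\widehat D_\mu\cup D_\mu^*\subset B_{2R}(z)$. If $|x-z|\geq R$, then $x^*\in B_\tau(y)$, and so
$$u^*(x)\leq(\mu/R)^{n-2}2^aP\leq m/2\leq m\Psi(x).$$
This is b). The function $\Xi$ is continuous. It tends to $0$ as $\mu\downarrow0$: near $z$ we use $u^*(x)\leq u(x^*)$ and the continuity of $u$, and away from $z$ we use that $u^*\to0$ uniformly. Hence $u^*\leq u$ in $D_{\bar\mu}$.

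Since $u^*=u$ on $\partial B_{\bar\mu}(z)$, the radial derivative of $u-u^*$ is nonnegative there. This means that
$$\partial_{\mathbf e}\log u(z+\bar\mu\mathbf e)\geq-a/\bar\mu\qquad\text{for every unit vector }\mathbf e.$$
Given $x\in B_{\bar\mu}(y)$ and $\mathbf e$, we may take $z=x-\bar\mu\mathbf e$. Therefore $|\nabla\log u|\leq a/\bar\mu$ in $B_{\bar\mu}(y)$, and $u\geq e^{-a}P$ in this ball. Lemma \ref{lem:averages} now gives
$$P\bar\mu^a\leq C.$$
If $\bar\mu=\tau/4$, then $u(x_1)\leq CR^{-a}$ by \eqref{eq:selection}. Otherwise $P^{1/2}m^{1/2}R^a\leq C$, and $u(x_1)\leq P\leq Cm^{-1}R^{2-n}$.
\end{proof}

\begin{proof}[Proof (of Theorems \ref{thm:main} and \ref{thm:gap})]
Apply Lemma \ref{lem:boundary}, and then Lemma \ref{lem:interior} with $\rho_1=\rho_0/4$. We find that every weak solution with $\lambda\geq\lambda_0$ satisfies
$$\|u\|_{L^\infty(\Omega)}\leq C\qquad\text{or}\qquad\Upsilon>\min\{c_1,c_2\}.$$
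Since $1-\beta/a=\frac{n+4s-6}{n-2}$, this is Theorem \ref{thm:gap}, by \eqref{eq:Upsilon}. If $n<6-4s$, then $\Upsilon=0$ and the first alternative always holds.

It remains to prove compactness in this case. Fix $\e$, and let $(\lambda_j,u_j)$ be solutions with $\lambda_j\geq\lambda_0$. The $\lambda_j$ are bounded. By Lemma \ref{lem:barriers},
$$c_0d\leq u_j\leq Cd^{3/4},\qquad 0\leq\LL u_j\leq Cd^{-\gamma}.$$
By Lemma \ref{lem:local}, a subsequence converges uniformly on $\overline\Omega$. Testing the equations gives
$$\|\nabla(u_j-u_k)\|_{L^2}^2\leq C\|u_j-u_k\|_{L^\infty}\int_\Omega d^{-\gamma}.$$
So the subsequence also converges in $H_0^1(\Omega)$, and its limit is a weak solution.
\end{proof}

\section{Optimality and exact multiplicity}\label{sec:last}

In this section $\e$ is fixed, and constants may depend on it.

For $\lambda\geq0$ and $0\leq g\in C(\overline\Omega)$, let $S(\lambda,g)\in\X$ be the unique nonnegative weak solution of $\LL u=\lambda u^{-\gamma}+g$ in $\Omega$. It is obtained by minimizing a strictly convex functional over the nonnegative functions, as in the case $g=0$ treated in \cite[Proposition 3.7]{BV}. By that result $w=S(1,0)$ is bounded, so $w\geq cd$ as in Lemma \ref{lem:barriers}. Also $S(\lambda,0)=\lambda^{1/(1+\gamma)}w$.

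By comparison, $S$ is nondecreasing in both variables, and
$$S(\lambda+\lambda',g+g')\leq S(\lambda,g)+S(\lambda',0)+S(0,g').$$
It follows that
$$\|S(\lambda,g)-S(\lambda',g')\|_{L^\infty}\leq C\big(|\lambda-\lambda'|^{1/(1+\gamma)}+\|g-g'\|_{L^\infty}\big).$$
On bounded sets of $(\lambda,g)$ we have $0\leq\LL S(\lambda,g)\leq Cd^{-\gamma}$. By Lemmas \ref{lem:local} and \ref{lem:barriers}, $S$ is therefore continuous and compact with values in $C_0(\overline\Omega)$. For $\lambda>0$, the weak solutions of \eqref{eq:P} are exactly the fixed points of
$$T_\lambda(v)=S(\lambda,v_+^p).$$

\medskip
\noindent\textbf{1) Failure of compactness for $n\geq6-4s$.} Let $\Omega=B_1$, and let $\mathcal K\subset C_0(\overline{B_1})$ be the cone of radial nonincreasing functions. We need a Pohozaev inequality on superlevel sets. Its nonlocal part is handled by a dilation argument, in the spirit of \cite{RS2}.

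\begin{lemma}\label{lem:pohozaev}
Let $\lambda\geq0$ and $\tau\in[0,1]$, and let $u\in\mathcal K$ satisfy $u=S(\lambda,\tau u^p)$. Then, for every $k>0$,
$$(1-s)\,\e\,[(u-k)_+]_s^2\leq\int_{\{u>k\}}\Big(a\tau k\,(u^p-k^p)+\frac{n\lambda}{1-\gamma}\big(u^{1-\gamma}-k^{1-\gamma}\big)\Big)dx.$$
\end{lemma}

\begin{proof}
We may assume that $\{u>k\}=B_\rho$ with $0<\rho<1$. The function $v=(u-k)_+$ is Lipschitz on $\R^n$, and its restriction to $\overline{B_\rho}$ is smooth. So $|\fl v|\leq C\big||x|-\rho\big|^{-s}$ near $\partial B_\rho$, and $\fl v\in L^1(\R^n)$. With $f(u)=\tau u^p+\lambda u^{-\gamma}$, we have in $B_\rho$
$$\LL v=f(u)-\e q,\qquad q(x)=2\int_{|y|>\rho}\frac{k-u(y)}{|x-y|^{n+2s}}\,dy.$$
We multiply this equation by $Y=x\cdot\nabla v+av$ and integrate over $B_\rho$.

The classical Pohozaev computation gives
$$\int_{B_\rho}(-\Delta v)\,Y=-\frac\rho2\int_{\partial B_\rho}|\nabla v|^2\leq0.$$
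Next, let $J(r)=\int\fl v(x)\,v(rx)\,dx$. By symmetry and scaling, $J(r)=r^{2s-n}J(1/r)$. Hence $2J'(1)=(2s-n)[v]_s^2$, that is,
$$\int_{B_\rho}Y\fl v=-(1-s)[v]_s^2.$$
The function $q$ is nonnegative, radial and subharmonic in $B_\rho$, so $x\cdot\nabla q\geq0$. Moreover $qv\to0$ at $\partial B_\rho$. Therefore
$$\int_{B_\rho} qY=-\int_{B_\rho}\big((n-a)q+x\cdot\nabla q\big)v\leq0.$$
Combining these three facts, and denoting by $F$ a primitive of $f$, we get
$$(1-s)\e[v]_s^2\leq-\int_{B_\rho}f(u)Y=\int_{B_\rho}\Big(n\big(F(u)-F(k)\big)-af(u)(u-k)\Big).$$
The claim follows because $n/(p+1)=a$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:sharp})]
\textsc{Step 1:} for each $M>0$ there is a solution $u\in\mathcal K$ with $u(0)=M$, for some $\lambda>0$.

If $g$ is radial and nonincreasing, then so is $u=S(\lambda,g)$. To see this, let $\Pi$ be an open half-space not containing the origin, and let $\bar u,\bar g$ be the reflections of $u,g$ across $\partial\Pi$. Test the difference of the equations for $u$ and $\bar u$ with $(u-\bar u)_+\mathbf 1_\Pi$. The nonlocal term is nonnegative because $u-\bar u$ is antisymmetric (see \cite{JW}). The right-hand side is nonpositive because $g\leq\bar g$ in $\Pi$. Hence $u\leq\bar u$ in $\Pi$.

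Consider the homotopy of compact maps of $\mathcal K$ formed by $v\mapsto S(0,\tau v^p)$ for $0\leq\tau\leq1$, followed by $T_\lambda$ for $0\leq\lambda\leq\Lambda_\e+1$. The fixed point index on $\{v\in\mathcal K:\|v\|_{L^\infty}<M\}$ is $1$ at the start and $0$ at the end. So one of these maps has a fixed point of norm $M$. Letting $k\to0$ in Lemma \ref{lem:pohozaev} shows that there is no nonzero fixed point with $\lambda=0$.

\smallskip
\textsc{Step 2:} there is $\lambda_0>0$ such that every solution $u\in\mathcal K$ with $\lambda<\lambda_0$ has $u(0)<1$.

In this step, constants do not depend on $\lambda$ or on the levels $k,k_0$. By Lemma \ref{lem:averages} and monotonicity, $u\leq C|x|^{-a}$. Let $v=(u-k)_+$. We claim that, in $\{u>k\}$,
$$k(u^p-k^p)\leq C(k^pv+kv^p)\leq Ck^pv+C(k+k^{p-1})\frac{v^2}{|x|^{2s}}.$$
There are three cases.
\begin{itemize}
\item If $v\leq k$, then $kv^p\leq k^pv$.
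\item If $v>k$ and $p\leq2$, then $kv^p\leq k^{p-1}v^2$.
\item If $p>2$, then $v^{p-2}\leq C|x|^{a-2}\leq C|x|^{-2s}$. This is where $n\geq6-4s$ is used.
\end{itemize}

Let $k_0<\frac12$ be small and let $k\in[k_0,2k_0]$. By the fractional Hardy inequality $\int v^2|x|^{-2s}\leq C[v]_s^2$, we can absorb the quadratic term in Lemma \ref{lem:pohozaev}. We obtain
$$[v]_s^2\leq CP\int v,\qquad P=k_0^p+\lambda k_0^{-\gamma}.$$
Set $y(k)=\int(u-k)_+$, so that $-y'(k)=|\{u>k\}|$ almost everywhere. The fractional Sobolev inequality and H\"older's inequality give
$$y(k)\leq CP\,|\{u>k\}|^{1+2s/n}\qquad\text{for }k\in[k_0,2k_0].$$
In particular $y(k_0)\leq CP$. Integrating this differential inequality, we find $C_3$ such that $y(2k_0)=0$ whenever $C_3P\leq k_0$.

Now decrease $k_0$ so that $2C_3k_0^{p-1}\leq1$, and put $\lambda_0=k_0^{p+\gamma}$. For $\lambda<\lambda_0$ we get $u\leq2k_0<1$. Together with Step 1, this proves the theorem.
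\end{proof}

\medskip
\noindent\textbf{2) Counting solutions for $n<6-4s$.} We return to a general domain. We combine Theorem \ref{thm:main} with convexity arguments that go back to \cite{CR}. The function $f_\lambda(u)=\lambda u^{-\gamma}+u^p$ is strictly convex on $(0,\infty)$.

Let $V$ be smooth in $\Omega$ with $|V|\leq Kd^{-1-\gamma}$. By the theorems of Hardy and Rellich, $\X$ embeds compactly in $L^2(\Omega,d^{-1-\gamma}dx)$. Hence $\LL-V$ has Dirichlet eigenvalues $\nu_1(V)<\nu_2(V)\leq\dots$, and its first eigenfunction is positive in $\Omega$. These eigenvalues are continuous under pointwise convergence of $V$ with $K$ fixed.

If $u$ and $v$ solve \eqref{eq:P} for the same $\lambda$, then $u-v$ lies in the kernel of $\LL-V_{u,v}$, where
$$V_{u,v}=\int_0^1f_\lambda'\big(u+\tau(v-u)\big)\,d\tau.$$
By Lemma \ref{lem:barriers}, this potential is of the above type.

\begin{proof}[Proof (of Corollary \ref{cor:exact})]
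Write $\Lambda=\Lambda_\e$.

\smallskip
\textsc{Step 1:} a solution $u$ with $\nu_1(f_\lambda'(u))>0$ is an isolated fixed point of $T_\lambda$, of index $1$.

The maps $v\mapsto S(\lambda,\tau v_+^p+(1-\tau)u^p)$, for $0\leq\tau\leq1$, join the constant map $u$ to $T_\lambda$. Suppose that they have fixed points $v_j\neq u$ with $v_j\to u$ and $\tau_j\to\tau$. Then $v_j\geq cd$, and $v_j-u$ lies in the kernel of an operator $\LL-V_j$, where $|V_j|\leq Cd^{-1-\gamma}$ and
$$V_j\to-\gamma\lambda u^{-\gamma-1}+\tau pu^{p-1}\leq f_\lambda'(u).$$
So $\nu_1(V_j)>0$ for large $j$, a contradiction. The claim follows by homotopy invariance.

\smallskip
\textsc{Step 2:} there are at least two solutions for every $\lambda\in(0,\Lambda)$.

Let $U$ be a solution for the parameter $\Lambda$. The iterates $T_\lambda^j(0)$ increase to a solution $u_\lambda\leq U$. By convexity,
$$\big(\LL-f_\lambda'(u_\lambda)\big)(U-u_\lambda)\geq(\Lambda-\lambda)U^{-\gamma}>0.$$
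Testing with the first eigenfunction gives $\nu_1(f'_\lambda(u_\lambda))>0$. So $u_\lambda$ has index $1$.

By Theorem \ref{thm:main}, the Leray--Schauder degree of $I-T_{\lambda'}$ on a large ball is the same for all $\lambda'\geq\lambda$. It vanishes for $\lambda'>\Lambda$. Hence $u_\lambda$ is not the only solution.

\smallskip
\textsc{Step 3:} uniqueness for $\lambda=\Lambda$.

By Theorem \ref{thm:main}, $u_\lambda$ converges along a sequence $\lambda\uparrow\Lambda$ to a solution $u_\Lambda$, and $\nu_1(f'_\Lambda(u_\Lambda))\geq0$. If this eigenvalue were positive, Step 1 would produce solutions for some $\lambda>\Lambda$. So it is zero. Let $\zeta>0$ be the corresponding eigenfunction. Any solution $U$ for the parameter $\Lambda$ satisfies
$$\int_\Omega\Big(f_\Lambda(U)-f_\Lambda(u_\Lambda)-f_\Lambda'(u_\Lambda)(U-u_\Lambda)\Big)\zeta\,dx=0.$$
Strict convexity forces $U=u_\Lambda$.

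\smallskip
\textsc{Step 4:} there are at most two solutions for $\lambda$ close to $\Lambda$.

By Theorem \ref{thm:main} and Step 3, \emph{all} solutions converge uniformly to $u_\Lambda$ as $\lambda\uparrow\Lambda$. Since $\nu_2(f_\Lambda'(u_\Lambda))>0$, there is $\lambda_1<\Lambda$ such that $\nu_2(V_{u,v})>0$ for any two solutions $u,v$ with the same $\lambda\in(\lambda_1,\Lambda)$.

If $u\neq v$, it follows that $\nu_1(V_{u,v})=0$ and that $u-v$ has a strict sign. Three distinct solutions could therefore be ordered as $u_1<u_2<u_3$. Strict convexity would give $V_{u_1,u_2}<V_{u_2,u_3}$ in $\Omega$. This is impossible, because both potentials have first eigenvalue zero.
\end{proof}

\end{document}
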